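\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\syz}{syz}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\trace}{trace}
\newcommand{\stEnd}{\underline{\End}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Rpb}{\overline{R'}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title{A short proof of Roy's formula for Auslander-Reiten sequences in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
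Let $R$ be a one-dimensional Gorenstein ring, complete local or connected graded. Roy showed that Auslander-Reiten sequences over $R$ arise from multiplication by a single fraction attached to a minimal prime. We give a short proof of his theorem, in its full generality, from the reflexivity of torsion-free modules. The almost split property is checked directly, so the existence theorem for Auslander-Reiten sequences is not needed.
\end{abstract}

\maketitle

\section{Introduction}

General theory guarantees Auslander-Reiten (AR) sequences for a large class of maximal Cohen-Macaulay modules (see \cite{Yoshino}), but to determine an AR quiver one must be able to write them down. For a Gorenstein ring $R$ of dimension one, Roy \cite[Theorem 4.8]{Roy} found a formula. To a minimal prime $\p$ he attaches an endomorphism $\gamma$ of the maximal ideal, called a Frobenius element in \cite{RoyThesis}. If $M$ begins an AR sequence, then multiplication by $\gamma$ lies in the socle of the stable endomorphism ring of $M$, and it produces that sequence whenever the rank of $M$ at $\p$ is invertible.

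Roy's proof, the only one we know of, rests on three pieces of machinery. An exact sequence of functors from \cite[Appendix]{AKM}, comparing the duals into $R$, $Q$ and $Q/R$ (where $Q$ is the total quotient ring), leads to a criterion for stable vanishing. The structure of the normalization of $R/\p$, and its compatibility with completion, are used to control traces. Finally, the existence theorem for AR sequences shows that a nonzero socle element yields one.

Our proof needs none of the three. The idea is to treat the maps $M\to X$ that factor through free modules as a Cohen-Macaulay module $P$ in its own right. Since $P$ is reflexive, membership in $P$ is detected by linear forms. Since $M$ is reflexive, each linear form on $P$ gives a map $v\colon X\to M$, and the value of the form at $u\colon M\to X$ is the trace of $vu$. If $u$ does not split, then $vu$ is not invertible, and its eigenvalues show that $\gamma$ carries this trace into $R$. Hence $\gamma u\in P$. This one computation gives both the socle statement and the factorization property of an AR sequence. As in \cite{Roy}, the ring need not be reduced, its residue field is arbitrary, and $M$ need not have constant rank.

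Several ingredients are borrowed. The use of trace, including the computation which shows nonvanishing, is Roy's; he refers to \cite{Auslander} for earlier observations of this kind. Our Lemma~\ref{lem:trace}(c) is a form of his Lemma 2.5, which we obtain by running the eigenvalue argument of his Lemma 2.4 with coefficients in the maximal ideal. That $\gamma$ acts on modules without free summands goes back to Bass \cite{Bass}. Pairing $u$ with $v$ by a trace is familiar from Tate duality for lattices (see \cite{EGKL}). The closest use of reflexivity that we know is in Debnath \cite[Section 7.1]{Debnath}, where double duality under the trace form is applied to stable endomorphism rings of modules of constant rank over reduced Gorenstein curve singularities.

Section 2 fixes notation and proves three short lemmas, and Section 3 proves the theorem. The Appendix verifies that an element $\gamma$ always exists; the proof of the theorem does not depend on it.

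\section{Preliminaries}

\begin{notation}
Let $R$ be a commutative noetherian Gorenstein ring of dimension one, either complete local or connected graded (that is, $\mathbb{N}$-graded with $R_0$ a field). Let $\m$ be its (graded) maximal ideal. In the graded case, modules and direct sum decompositions are graded, and the elements and maps that we choose or test against are homogeneous, of arbitrary degree.

Fix a minimal prime $\p$ and put $R'=R/\p$. Let $Q$ and $Q'$ be obtained from $R$ and $R'$ by inverting the (homogeneous) nonzerodivisors, and let $K=R'_\p\supseteq Q'$ be the fraction field of $R'$. The projection $R\to R'$ extends to a ring map $\pi\colon Q\to Q'$ with kernel $\p Q$. Let $\Rpb$ be the integral closure of $R'$ in $Q'$, and let $\J=\J(\Rpb)$ be the intersection of its maximal (graded) ideals. These ideals are prime, and by integrality they contain $\pi(\m)$. So $\J$ is a radical ideal containing $\pi(\m)$.

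The category $\CM(R)$ of maximal Cohen-Macaulay modules consists, in dimension one, of the finitely generated torsion-free modules. We view such a module $N$ inside $N\otimes_RQ$, extend maps $Q$-linearly without renaming them, and write $N^*=\Hom_R(N,R)$. The modules in $\CM(R)$ that are free at all minimal primes form the subcategory $L_p(R)$.
\end{notation}

\begin{notation}
From now on $M$ is a nonfree indecomposable in $L_p(R)$, and $n=\dim_K(M\otimes_RK)$. A surjection $M\to R$ would split, so
\begin{equation}\label{eq:forms}
f(M)\subseteq\m\quad\text{for all } f\in M^*.
\end{equation}
A map $M\to X$ is \emph{stably zero} if it factors through a free module. Equivalently, it is a finite sum of maps
\[
\theta_{x,f}\colon m\mapsto f(m)x\qquad(x\in X,\ f\in M^*).
\]
The stably zero maps form a submodule $P(M,X)$ of $\Hom_R(M,X)$. We put $\stEnd_RM=\End_RM/P(M,M)$ and write $[h]$ for the class of $h$.
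\end{notation}

\subsection{A trace lemma.}
The module $\stEnd_RM$ vanishes at the minimal primes, so it has finite length and is killed by a nonzerodivisor $s$. We may therefore fix $e_i\in M$ and $f_i\in M^*$ with $s\cdot 1_M=\sum_i\theta_{e_i,f_i}$. Composing with any map $u\colon M\to X$ gives
\begin{equation}\label{eq:su}
su=\sum_i\theta_{u(e_i),f_i}.
\end{equation}

\begin{defn}
For $h\in\End_RM$, set $\trace(h)=s^{-1}\sum_if_i(h(e_i))\in Q$.
\end{defn}

This is the usual trace on the projective module $M\otimes_RQ$, but we will use only the formula.

\begin{lem}\label{lem:trace}
Let $h\in\End_RM$.
\begin{enumerate}
\item[(a)] If $h$ is stably zero, then $\trace(h)\in R$.
\item[(b)] The element $\pi(\trace(h))$ is the trace of the $K$-linear operator $h\otimes_RK$.
\item[(c)] If $h$ is not an isomorphism, then $\pi(\trace(h))\in\J$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $\trace(\theta_{x,f})=s^{-1}f\big(\sum_if_i(x)e_i\big)=f(x)\in R$.

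(b) Take $u=h$ in \eqref{eq:su} and tensor with $K$. The operator $\theta_{x,f}\otimes_RK$ has trace $\pi(f(x))$.

(c) First, $h^j(M)\subseteq\m M$ for some $j\ge1$. In the complete case this holds because $\End_RM$ is local \cite[Chapter 1]{Yoshino}, so that $\End_RM/\m\End_RM$ is artinian local. In the graded case, a map of nonzero degree is nilpotent on the finite-dimensional graded space $M/\m M$. A nonisomorphism of degree zero is itself nilpotent, being a nonunit of the finite-dimensional algebra $(\End_RM)_0$, which has no nontrivial idempotents.

By the determinant trick \cite[Proposition 2.4]{AM} applied to $h^j$, the map $h$ satisfies a monic polynomial whose other coefficients lie in $\m$. So does every eigenvalue of $h\otimes_RK$ in an algebraic closure of $K$. In a commutative extension ring of $R'$, the elements satisfying polynomials of this kind are closed under addition \cite[Lemma 5.14]{AM}. By (b), then, $\pi(\trace(h))$ satisfies one. Hence it lies in $\Rpb$ and has a power in $\m\Rpb\subseteq\J$. As $\J$ is radical, it lies in $\J$.
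\end{proof}

\subsection{Reflexivity over Gorenstein rings.}
We use the Gorenstein hypothesis only through the following standard fact: for $N\in\CM(R)$, the natural map $N\to N^{**}$ is bijective and $\Ext^1_R(N,R)=0$. See \cite[Theorem 3.3.10]{BH}; the graded case follows by localizing at $\m$.

\begin{lem}\label{lem:test}
Let $N\in\CM(R)$ and $y\in N\otimes_RQ$. If $\lambda(y)\in R$ for all $\lambda\in N^*$, then $y\in N$.
\end{lem}

\begin{proof}
The map $\lambda\mapsto\lambda(y)$ belongs to $N^{**}$, so it is evaluation at some $y_0\in N$. Choose a nonzerodivisor $a$ with $ay\in N$. Then $a(y-y_0)\in N$ has zero image in $N^{**}$, so $y=y_0$.
\end{proof}

In the graded case it is enough to test homogeneous $\lambda$, since these span $N^*$.

\subsection{Pushouts and AR sequences.}

\begin{defn}
An \emph{AR sequence beginning at $M$} is a nonsplit exact sequence $0\to M\xrightarrow{\alpha}E\to N\to0$ in $\CM(R)$, with $N$ indecomposable, such that every $u\colon M\to X$ in $\CM(R)$ other than a split monomorphism factors through $\alpha$.
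\end{defn}

Dualizing a surjection from a free module onto $M^*$ gives an exact sequence
\begin{equation}\label{eq:cosyz}
0\to M\xrightarrow{\ \iota\ }F\to N\to0
\end{equation}
in $\CM(R)$ with $F$ free. Cancel any free summands of $N$ against $F$; then $N$ is the cosyzygy $\syz_R^{-1}(M)$. It is nonzero, and it is well known to be indecomposable. Indeed, $F\to N$ is a minimal free cover by \eqref{eq:forms}, so a proper decomposition $N=N_1\oplus N_2$ would give a proper decomposition $M\cong\syz_R(N_1)\oplus\syz_R(N_2)$.

\begin{lem}\label{lem:pushout}
Let $0\to M\xrightarrow{\alpha}E\to N\to0$ be the pushout of \eqref{eq:cosyz} along $c\in\End_RM$. A map $u\colon M\to X$ factors through $\alpha$ if and only if $uc$ is stably zero.
\end{lem}

\begin{proof}
By the universal property of the pushout, $u$ factors through $\alpha$ exactly when $uc$ factors through $\iota$. A map factoring through $\iota$ is stably zero. Conversely, every map from $M$ to a free module factors through $\iota$, because $\Ext^1_R(N,R)=0$.
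\end{proof}

\section{The main result.}

We begin with Roy's choice of $\gamma$ \cite[Notation 4.7]{Roy}.

\begin{notation}\label{not:gamma}
Choose $\gamma'\in Q'\setminus R'$ with $\gamma'\J\subseteq R'$, and $\tilde\gamma\in Q$ with $\pi(\tilde\gamma)=\gamma'$. Choose $z\in R$ with $\Ann_R(z)=\p$ and $z\tilde\gamma\notin R$. Put $\gamma=z\tilde\gamma$.
\end{notation}

Thus $\gamma\notin R$ and $\gamma\p=0$. The only other property we need is that, for $a\in Q$,
\begin{equation}\label{eq:gamma}
\pi(a)\in\J\quad\Longrightarrow\quad\gamma a\in R.
\end{equation}
Indeed, $\pi(\tilde\gamma a)\in\gamma'\J\subseteq R'$, so $\tilde\gamma a\in R+\p Q$, and multiplying by $z$ gives $\gamma a\in zR$.

In particular $\gamma\m\subseteq R$. By \eqref{eq:forms}, we then have $f(\gamma m)=\gamma f(m)\in R$ for all $m\in M$ and $f\in M^*$. So $\gamma M\subseteq M$ by Lemma~\ref{lem:test}. Let $\gamma_M\in\End_RM$ be multiplication by $\gamma$.

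\begin{theorem}[{cf.\ \cite[Theorem 4.8]{Roy}}]\label{thm:main}
Let $M\in L_p(R)$ be a nonfree indecomposable, and let $\gamma$ be as in Notation~\ref{not:gamma}.
\begin{enumerate}
\item If $u\colon M\to X$ in $\CM(R)$ is not a split monomorphism, then $u\gamma_M$ is stably zero. In particular, $[\gamma_M]\in\soc(\stEnd_RM)$.
\item If $n=\dim_{R'_\p}(M\otimes_RR'_\p)$ is a unit in $R$, then $[\gamma_M]\neq0$, and the pushout of \eqref{eq:cosyz} along $\gamma_M$ is the AR sequence beginning at $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The module $P=P(M,X)$ lies in $\CM(R)$, being a submodule of $\Hom_R(M,X)$. Working inside $\Hom_R(M,X)\otimes_RQ$, we see from \eqref{eq:su} that $P\otimes_RQ$ contains $u$, and hence $\gamma u=u\gamma_M$. By Lemma~\ref{lem:test}, it suffices to show that $\gamma\lambda(u)\in R$ for each $\lambda\in P^*$.

For $x\in X$, the map $f\mapsto\lambda(\theta_{x,f})$ is an element of $M^{**}=M$; call it $v(x)$. This defines a homomorphism $v\colon X\to M$ with $\lambda(\theta_{x,f})=f(v(x))$, which is homogeneous when $\lambda$ is. By \eqref{eq:su},
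\[
\lambda(u)=s^{-1}\sum_i\lambda(\theta_{u(e_i),f_i})=s^{-1}\sum_if_i(vu(e_i))=\trace(vu).
\]
Since $u$ is not a split monomorphism, $vu$ is not an isomorphism. So Lemma~\ref{lem:trace}(c) and \eqref{eq:gamma} give $\gamma\lambda(u)\in R$, as required.

Taking $X=M$, we find that $[h][\gamma_M]=0$ for every nonisomorphism $h$. Thus $[\gamma_M]$ is killed by the radical of the artinian ring $\stEnd_RM$, and so lies in its socle.

(2) By Lemma~\ref{lem:trace}(b), $\trace(1_M)\in n+\p Q$. Hence
\[
\trace(\gamma_M)=\gamma\trace(1_M)=n\gamma\notin R,
\]
and $[\gamma_M]\neq0$ by Lemma~\ref{lem:trace}(a). Now apply Lemma~\ref{lem:pushout} with $c=\gamma_M$. The identity of $M$ does not factor through $\alpha$, so the pushout sequence does not split. By (1), every map $M\to X$ in $\CM(R)$ other than a split monomorphism does factor through $\alpha$. Since $N$ is indecomposable and $\CM(R)$ is closed under extensions, the pushout is an AR sequence.
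\end{proof}

\section{Appendix.}

For completeness we reprove the facts about $\gamma$ contained in \cite[Lemmas 4.2--4.5]{Roy}. Here Lemma~\ref{lem:test} takes the place of an argument with the canonical module of $R'$.

\begin{lem}
The choices in Notation~\ref{not:gamma} can be made, and suitable $\tilde\gamma$ and $z$ exist for every choice of $\gamma'$. If $R$ is not regular, then $\gamma\in\End_R\m$.
\end{lem}

\begin{proof}
The integral closure of a complete local domain, or of a domain finitely generated over a field, is module-finite \cite[Chapter 4]{SH}. So $d\Rpb\subseteq R'$ for some nonzero $d\in R'$. Pick a nonzero $a\in\m R'$. The primes of $\Rpb$ containing $da$ are maximal (and graded), so $\J^i\subseteq da\Rpb$ for large $i$. Thus $a^{-1}\J^i\subseteq R'$ for large $i$. This inclusion fails for $i=0$, since $a^{-1}\notin R'$. If $i$ is the least exponent for which it holds, any element of $a^{-1}\J^{i-1}\setminus R'$ serves as $\gamma'$.

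Now let $\gamma'$ be given. If $x\in\m$ is a nonzerodivisor, each nonzero (homogeneous) element of $R'$ divides a power of $\pi(x)$. Hence $\pi$ is onto, so $\tilde\gamma$ exists and $Q'=R'\otimes_RQ$. As $R'\in\CM(R)$ and $\gamma'\notin R'$, Lemma~\ref{lem:test} provides $\lambda\colon R'\to R$ with $\lambda(\gamma')\notin R$. Put $z=\lambda(1)$. Then $z\tilde\gamma=\lambda(\gamma')\notin R$ and $\p z=0$. Any (graded) ideal strictly containing $\p$ contains a power of $x$, and $z\neq0$, so $\Ann_R(z)=\p$.

Lastly, $\gamma\m$ is a (graded) ideal of $R$ by \eqref{eq:gamma}. If it is not contained in $\m$, it equals $R$. Then $\gamma$ is a unit of $Q$ and $\m=\gamma^{-1}R$ is principal, so $R$ is regular.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKM} S.~Ariki, R.~Kase and K.~Miyamoto, \emph{On components of stable Auslander-Reiten quivers that contain Heller lattices: the case of truncated polynomial rings}, Nagoya Math. J. \textbf{228} (2017), 72--113.

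\bibitem{AM} M.~F. Atiyah and I.~G. Macdonald, \emph{Introduction to commutative algebra}, Addison-Wesley, 1969.

\bibitem{Auslander} M.~Auslander, \emph{Rational singularities and almost split sequences}, Trans. Amer. Math. Soc. \textbf{293} (1986), 511--531.

\bibitem{Bass} H.~Bass, \emph{On the ubiquity of Gorenstein rings}, Math. Z. \textbf{82} (1963), 8--28.

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, Cambridge Studies in Advanced Mathematics 39, Cambridge University Press, 1993.

\bibitem{Debnath} A.~Debnath, \emph{Counting maximal subbundles on singular curves}, arXiv:2611.36970 (2026).

\bibitem{EGKL} F.~Eisele, M.~Geline, R.~Kessar and M.~Linckelmann, \emph{On Tate duality and a projective scalar property for symmetric algebras}, Pacific J. Math. \textbf{293} (2018), 277--300.

\bibitem{Roy} R.~Roy, \emph{Auslander-Reiten sequences for Gorenstein rings of dimension one}, arXiv:1710.00907 (2017).

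\bibitem{RoyThesis} R.~Roy, \emph{Auslander-Reiten sequences over Gorenstein rings of dimension one}, Ph.D. dissertation, Syracuse University, 2018.

\bibitem{SH} I.~Swanson and C.~Huneke, \emph{Integral closure of ideals, rings, and modules}, London Mathematical Society Lecture Note Series 336, Cambridge University Press, 2006.

\bibitem{Yoshino} Y.~Yoshino, \emph{Cohen-Macaulay modules over Cohen-Macaulay rings}, London Mathematical Society Lecture Note Series 146, Cambridge University Press, 1990.

\end{thebibliography}

\end{document}
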